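# Exact Minimax Power for Testing Separability of High-Dimensional Covariance Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small a departure from separability can be detected from $n$ Gaussian $p_1\times p_2$ matrices. The departure is the relative Frobenius distance $\rho$ to the separable model. No condition is placed on the covariance matrix, and $n$ and $p_1\ge p_2$ may diverge at arbitrary rates. If $p_1/(np_2)\to\theta<1$, the largest power that a level $\alpha$ test can guarantee over $\{\rho\ge\epsilon\}$ is
$$\Phi\Big(\frac{(n-p_1/p_2)\,\epsilon^2}{2p_1p_2}-z_{1-\alpha}\Big)+o(1).$$
The unknown Kronecker factors therefore cost $p_1/p_2$ observations, asymptotically the number needed for the Kronecker maximum likelihood estimator to exist. If $\theta>1$, the critical value of $\epsilon^2$ jumps to $(1-1/\theta)p_1p_2$. The bounds are attained by Kronecker-invariant tests with exact level control. We also derive the null distribution and local power of the Frobenius-norm test of Sung and Hoff, and show that in their regime its local power is at least the minimax power.

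## 1 Introduction

Data in imaging, genomics and space-time statistics often consist of a few large matrices $Y_1,\dots,Y_n\in\mathbb R^{p_1\times p_2}$. Their covariance matrix $\Sigma$, of order $p=p_1p_2$, is commonly modeled as separable. This means that it lies in the set $\mathcal S^+_{p_1,p_2}$ of products $\Sigma_2\otimes\Sigma_1$ of positive definite matrices. Before relying on the model, one would like to test
$$H_0:\Sigma\in\mathcal S^+_{p_1,p_2}\quad\text{versus}\quad H_1:\Sigma\notin\mathcal S^+_{p_1,p_2}.\tag{1}$$

The likelihood ratio test [18, 20] requires $n\ge p$. Other tests are designed for functional data [2] or matrix elliptical data [23]. For high dimensions, Sung and Hoff [21] whiten the data by the Kronecker maximum likelihood estimator (MLE) and test sphericity of the resulting sample core $\hat C$. Their null distributions are free of unknown parameters. Their most powerful statistic in simulations is $T_3=\|\hat C\|_F^2/p-1$, but they leave its limit distribution and power open. Masak, Mayrhofer and Radojičić [19] independently proposed this statistic. They prove consistency when $p_1,p_2\asymp\sqrt n$ and the squared Frobenius distance from separability is at least of order $p$, assuming bounded spectra and consistency of the MLE under the alternative. We know of no earlier minimax result for (1).

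More is known when the null covariance is fully specified. Cai and Ma [5] showed that a U-statistic based on [6] has worst-case limiting power $\Phi(n\epsilon^2/(2p)-z_{1-\alpha})$ over $\{\|\Sigma-I\|_F\ge\epsilon\}$, and that its rate is optimal when $p/n$ is bounded. Sharp constants over ellipsoids appear in [4], and optimality against dense alternatives is studied in [12]. In (1), however, the null hypothesis has about $(p_1^2+p_2^2)/2$ parameters, which may far exceed $n$, and the factors may be arbitrarily ill-conditioned.

In summary, three questions have been open: 1) which departures from separability can be detected, 2) what the unknown factors cost, and 3) which tests are optimal. Theorem 1 answers all three, with exact constants. The minimax power is given by the formula of Cai and Ma with $n$ replaced by $n-p_1/p_2$. For $p_1,p_2\asymp\sqrt n$, any diverging squared distance is detectable, compared with order $p$ in [19]. Theorem 2 gives the limit distribution of $T_3$.

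The lower bound uses the Hunt–Stein reduction by a triangular group, a classical device of multivariate decision theory [17]. Its new ingredient is a least favorable prior that weights the rows unequally. The upper bound combines the U-statistics of [5, 6] with orthogonalization and cross-fitting, in the spirit of [7]. It does not require any estimator to be consistent under the alternative. Indeed, when $p_1/p_2\asymp n$ the row factor is not estimated consistently even under the null.

Section 2 introduces the distance $\rho$, Section 3 constructs the tests, and Section 4 states the results. Sections 5 and 6 contain an illustration and a discussion. All proofs are in the Appendix.

## 2 Preliminaries

### 2.1 Notation

The vectors $\mathrm{vec}(Y_i)$ are i.i.d. $N_p(0,\Sigma)$, with $\Sigma$ positive definite. Unless stated otherwise,
$$p_1\ge p_2\to\infty,\qquad n\to\infty,\qquad \theta_n:=\frac{p_1}{np_2}\to\theta .$$
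We write $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\langle A,B\rangle=\mathrm{tr}(A^\top B)$. The standard normal distribution function is $\Phi$, and $z_\beta=\Phi^{-1}(\beta)$. The level $\alpha\in(0,1)$ is fixed.

A $p\times p$ matrix $M$ has blocks $M_{[s,t]}$ of order $p_1$, and *marginals*
$$M_{(1)}=p_2^{-1}\sum_sM_{[s,s]},\qquad M_{(2)}=p_1^{-1}\big(\mathrm{tr}\,M_{[s,t]}\big)_{s,t}.$$
The maps
$$\Pi_1M=I\otimes M_{(1)},\qquad \Pi M=I\otimes M_{(1)}+M_{(2)}\otimes I-p^{-1}(\mathrm{tr}\,M)I$$
are orthogonal projections. The rearrangement $\mathcal R$ is the linear isometry with $\mathcal R(A\otimes B)=\mathrm{vec}(A)\mathrm{vec}(B)^\top$.

### 2.2 The Core and the Distance from Separability

Let $K$ minimize $\mathrm{tr}(K^{-1}\Sigma)+\log|K|$ over $\mathcal S^+_{p_1,p_2}$. The *core* of $\Sigma$ is $C=K^{-1/2}\Sigma K^{-1/2}$. Both of its marginals are identity matrices, and $\Sigma$ is separable exactly when $C=I$ [14, 21]. The same construction applied to the sample covariance matrix gives the Kronecker MLE $\hat K$ and the sample core $\hat C$. These exist uniquely almost surely when $n>p_1/p_2+p_2/p_1$, and this threshold is sharp apart from boundary cases [8, 9].

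**Definition 1.** The distance from separability is
$$\rho(\Sigma)=\inf_{K\in\mathcal S^+_{p_1,p_2}}\|K^{-1/2}\Sigma K^{-1/2}-I\|_F .$$
The minimax power at separation $\epsilon$ is
$$\beta^*(\epsilon)=\sup_\phi\ \inf_{\Sigma:\,\rho(\Sigma)\ge\epsilon}\mathbb E_\Sigma\phi ,$$
where $\phi$ ranges over all randomized tests of (1) with level $\alpha$. An infimum over the empty set equals one.

**Lemma 1.**

(a) $\rho(A\Sigma A^\top)=\rho(\Sigma)$ for every invertible Kronecker product $A$, and $\rho(\Sigma)\le\min\{\|C-I\|_F,\sqrt p\}$.

(b) If $V\in\mathbb R^{p_1\times p_1'}$ has orthonormal columns and $\Sigma'$ is the covariance matrix of $V^\top Y_1$, then
$$\rho(\Sigma')^2\le\rho(\Sigma)^2\le\rho(\Sigma')^2+(p_1-p_1')p_2 .$$

(c) $\rho(\Sigma)^2\ge\lambda_{\min}(\Sigma)^2\sum_{j\ge2}\sigma_j(\mathcal R(\Sigma^{-1}))^2$, where $\sigma_j$ is the $j$th largest singular value. In particular, $\rho(\Sigma)=0$ only if $\Sigma$ is separable.

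## 3 Kronecker-Invariant Cross-Fitted Tests

Let $\theta<1$, and fix an integer $J\ge3$ with $\theta_J:=\theta J/(J-2)<1$. Set
$$(m,d)=\big(\lceil n\theta_n^{1/4}\rceil,\ p_1\big)\ \text{ if }\theta=0,\qquad (m,d)=\big(\lceil n^{3/4}\rceil,\ \lceil n^{2/3}\rceil p_2\big)\ \text{ if }\theta>0 .$$
Reserve three batches of $m$ observations. From the rest, form $J$ folds of size $\ell=\lfloor(n-3m)/J\rfloor\sim n/J$.

### 3.1 Pilot Estimator

Let $\tilde\Sigma_2$ be the column factor of the Kronecker MLE computed from the top $p_2\times p_2$ blocks of the first batch. With $\bar Y_i$ denoting the first $d$ rows of $Y_i$, put
$$\hat\Sigma_1=\frac1{mp_2}\sum_{\text{batch 2}}\bar Y_i\tilde\Sigma_2^{-1}\bar Y_i^\top,\qquad \hat\Sigma_2=\frac1{md}\sum_{\text{batch 3}}\bar Y_i^\top\hat\Sigma_1^{-1}\bar Y_i .$$

**Lemma 2.** Under $H_0$, given the pilot, an independent matrix $\hat\Sigma_1^{-1/2}\bar Y_i\hat\Sigma_2^{-1/2}$ has covariance $\Gamma_2\otimes\Gamma_1$, where $\mathrm{tr}\,\Gamma_1=d$ and
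$$\|\Gamma_1-I\|_2^2=O_P\big(d/(mp_2)\big),\qquad \|\Gamma_2-I\|_2^2=O_P\big(p_2/(md)\big).$$

### 3.2 The Statistic When $\theta=0$

Let $X_i=\hat\Sigma_1^{-1/2}Y_i\hat\Sigma_2^{-1/2}$, and let $S_k$ be the average of $\mathrm{vec}(X_i)\mathrm{vec}(X_i)^\top$ over fold $k$. For $k<l$, define
$$U_{kl}=\langle S_k-\Pi S_k,\ S_l\rangle ,$$
and put $\vartheta=0$. We say that the *marginal check* passes if $\|(S_1)_{(j)}-I\|_2\le\eta_j$ for $j=1,2$, where $\eta_1=\theta_n^{1/3}$ and $\eta_2=n^{-1/2}\theta_n^{-1/6}$.

### 3.3 The Statistic When $0<\theta<1$

Now let $X_i=Y_i\hat\Sigma_2^{-1/2}$, and define $S_k$ from the $X_i$ as before. For each pair of folds, whiten the rows using all the other folds:
$$\Omega_{kl}=\Big(\frac1{J-2}\sum_{j\ne k,l}(S_j)_{(1)}\Big)^{-1},\qquad S_j^{kl}=(I\otimes\Omega_{kl}^{1/2})\,S_j\,(I\otimes\Omega_{kl}^{1/2}).$$
Define
$$U_{kl}=\langle S_k^{kl}-\Pi_1S_k^{kl},\ S_l^{kl}\rangle,\qquad \vartheta=\frac{p_1}{(J-2)\ell p_2}.$$
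The marginal check passes if $\|(S_k^{kl})_{(1)}\|_2\le\kappa:=2(1+\sqrt J)^2(1-\sqrt\vartheta)^{-2}$ for all $k<l$.

In both cases $\vartheta\to\theta_J$. Our statistic is
$$T^J=\frac{\ell(1-\vartheta)^3}{p\sqrt{J(J-1)}}\sum_{k<l}U_{kl}$$
if the check passes, and $T^J=\infty$ otherwise.

Replacing $Y_i$ by $L_1Y_iL_2^\top$, with $L_1,L_2$ lower triangular and invertible, changes the fully whitened matrices only by orthogonal factors. It therefore leaves $T^J$ unchanged, and $T^J$ has a single null distribution. Let $q_{1-\alpha}$ be its $1-\alpha$ quantile, which can be simulated at $\Sigma=I$. The test $\psi_J=\mathbf 1(T^J>q_{1-\alpha})$ has level $\alpha$ whenever it is defined.

## 4 High-Dimensional Asymptotic Power

### 4.1 The Minimax Power

**Theorem 1.**

(I) Suppose that $\theta<1$ and
$$\frac{(n-p_1/p_2)\,\epsilon_n^2}{2p}\to\tau\in[0,\infty].\tag{2}$$
Then $\beta^*(\epsilon_n)\to\Phi(\tau-z_{1-\alpha})$.

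(II) Suppose that $1\le\theta<\infty$ and $\epsilon_n^2/p\to t$. Then $\beta^*(\epsilon_n)\to\alpha$ if $t<1-1/\theta$, and $\beta^*(\epsilon_n)\to1$ if $t>1-1/\theta$.

Thus, for $\theta<1$, the squared separation needed to guarantee power $\beta>\alpha$ is asymptotic to
$$\frac{2(z_{1-\alpha}+z_\beta)\,p}{n-p_1/p_2-p_2/p_1}.$$
We have included the negligible term $p_2/p_1\le1$ to show that the denominator is the excess of $n$ over the existence threshold of the MLE. For $\theta>1$, some alternatives at a distance comparable to the maximum $\sqrt p$ are invisible.

### 4.2 Upper and Lower Bounds

Theorem 1 follows from the next three results.

**Proposition 1.** Assume $\theta<1$ and (2). Under $H_0$, $T^J\Rightarrow N(0,1)$. Moreover,
$$\liminf_n\inf_{\rho(\Sigma)\ge\epsilon_n}\mathbb E_\Sigma\psi_J\ge\Phi(\tau_J-z_{1-\alpha}),\qquad \tau_J=\tau\sqrt{1-1/J}\ \frac{1-\theta_J}{1-\theta}.$$

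Since $\tau_J\to\tau$, the test $\psi_J$ is asymptotically minimax when $J$ grows slowly enough.

**Proposition 2.** Assume $\theta<1$ and (2). Then $\limsup_n\beta^*(\epsilon_n)\le\Phi(\tau-z_{1-\alpha})$.

**Proposition 3.** For any fixed $n,p_1,p_2$ with $k:=p_1-np_2\ge1$, we have $\beta^*(\epsilon)=\alpha$ whenever $\epsilon^2<(k-1)(p_2-1)$.

### 4.3 Asymptotic Distribution of $T_3$

**Theorem 2.** Suppose that $p_j/\sqrt n\to\gamma_j\in(0,\infty)$ for $j=1,2$, and that $\|C-I\|_F=O(1)$. Then
$$nT_3-p-1+\frac{p_1}{p_2}+\frac{p_2}{p_1}-\frac np\|C-I\|_F^2\ \Rightarrow\ N(0,4).$$

Along such sequences, the level $\alpha$ test based on $T_3$ has power $\Phi(n\|C-I\|_F^2/(2p)-z_{1-\alpha})+o(1)$. By Lemma 1(a), this is asymptotically at least the minimax power at separation $\rho(\Sigma)$.

## 5 Illustration

Sung and Hoff observed that the null distribution of $nT_3-p-1$ lies to the left of $N(0,4)$. Theorem 2 identifies the shift as $p_1/p_2+p_2/p_1$. The table compares the resulting 95% quantiles with their simulated values for $n=1024$ [21, Appendix D].

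| Dimensions | $16\times16$ | $64\times64$ | $16\times32$ | $32\times64$ |
|---|---|---|---|---|
| Simulated in [21] | 1.246 | 1.341 | 0.728 | 0.780 |
| Theorem 2 | 1.290 | 1.290 | 0.790 | 0.790 |

Without the shift, every predicted quantile would be 3.290.

## 6 Discussion

We have found the exact minimax power for testing separability of Gaussian matrices whose dimensions and number all diverge. The known mean is not a restriction, because an orthogonal transformation of the sample reduces an unknown mean to our setting with $n-1$ observations.

Several cases remain open. We do not treat non-Gaussian data, bounded $n$ or $p_2$, or the precise rate at $\theta=1$. Theorem 2 covers only local alternatives, so we do not know whether $T_3$, which needs no sample splitting, is minimax over all covariance matrices.

## Appendix A: Proofs of the Theoretical Results

We use the following known results.

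**(F1) Concentration** [16]. For standard Gaussian $z$, the Poincaré inequality $\mathrm{Var}f(z)\le\mathbb E\|\nabla f(z)\|^2$ holds, and an $L$-Lipschitz $f$ satisfies $\mathbb P(|f-\mathbb Ef|>t)\le2e^{-t^2/(2L^2)}$. For an $L$-Lipschitz function of a uniformly distributed projection of given rank in $\mathbb R^N$, the bound is $2e^{-c_0Nt^2/L^2}$, with $c_0>0$ universal.

**(F2) Gaussian matrices** (standard; see [22] for the norm bounds). A $d\times d'$ matrix with independent centered Gaussian entries of variance at most one has norm $O(\sqrt d+\sqrt{d'})$ in every $L^k$. If the $Z_i$ are independent standard $d\times d'$ matrices, $B$ is positive definite with bounded condition number, and $d=O(md')$, then
$$\Big\|(m\,\mathrm{tr}B)^{-1}\sum_{i\le m}Z_iBZ_i^\top-I\Big\|_2^2=O_P\big(d/(md')\big).$$
If $W=ZZ^\top/N$, with $Z$ standard $d\times N$ and $d/N\to y>0$, then $\|W\|_2\to(1+\sqrt y)^2$ in probability. If also $y<1$, then $\|W^{-1}\|_2\to(1-\sqrt y)^{-2}$ and $d^{-1}\mathrm{tr}\,W^{-2}\to(1-y)^{-3}$ in probability, and $\mathbb EW^{-1}=NI/(N-d-1)$.

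**(F3) Hunt–Stein theorem** ([17, Theorems 6.5.1 and 8.5.1] and [3]). Suppose that a nilpotent matrix group acts linearly on Gaussian data and preserves both hypotheses. For every test there is an invariant test with no larger size and no smaller minimum power.

**(F4) The MLE for square matrices** [13, main theorem with $k=2$]. Take $m$ separable Gaussian $d\times d$ matrices, with $m,d\to\infty$. With probability tending to one, the Kronecker MLE is unique, and each suitably scaled factor satisfies $\|\log(\Sigma_j^{-1/2}\tilde\Sigma_j\Sigma_j^{-1/2})\|_2=O(m^{-1/2})$. We need only that this quantity is bounded. If $\log^2d=o(m)$, that also follows from [10, Theorem 1.11].

### A.1 Proofs of the Results from Sections 2 and 3

**Proof of Lemma 1.** By polar decomposition, $\rho(\Sigma)=\inf_A\|A\Sigma A^\top-I\|_F$ over invertible $A=A_2\otimes A_1$. This gives (a), where the bound $\sqrt p$ comes from letting $A\to0$.

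For (b), rotate so that $V^\top Y_1$ consists of the first $p_1'$ rows. We may take $A_1$ lower triangular. A principal submatrix of $A\Sigma A^\top$ is then a Kronecker transform of $\Sigma'$, which gives the first inequality. For the second, take $A_1=\mathrm{diag}(A_1',tI)$ and let $t\to0$.

For (c), note that
$$\|K^{-1/2}\Sigma K^{-1/2}-I\|_F=\|\Sigma^{1/2}(K^{-1}-\Sigma^{-1})\Sigma^{1/2}\|_F\ge\lambda_{\min}(\Sigma)\|K^{-1}-\Sigma^{-1}\|_F,$$
and that $\mathcal R(K^{-1})$ has rank one. ∎

**Proof of Lemma 2.** By invariance, take $\Sigma=I$. By (F4), $\tilde\Sigma_2$ has bounded condition number with probability tending to one. Apply (F2) to the second batch, conditionally on the first. It shows that $\hat\Sigma_1$ is a scalar multiple of $I+O_P(\sqrt{d/(mp_2)})$, and $d/(mp_2)\to0$.

Put $t=\mathrm{tr}(\hat\Sigma_1^{-1})/d$. Applying (F2) to the third batch gives $\hat\Sigma_2=t\{I+O_P(\sqrt{p_2/(md)})\}$. Take $\Gamma_1=\hat\Sigma_1^{-1}/t$ and $\Gamma_2=t\hat\Sigma_2^{-1}$. ∎

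### A.2 Proofs of the Lower Bounds

Put $N=np_2$. Let $M_a\in\mathbb R^{n\times p_2}$ collect the $a$th rows of $Y_1,\dots,Y_n$, and let $x_a=\mathrm{vec}(M_a)\in\mathbb R^N$. Let $P_a$ be the projection onto the span of $x_1,\dots,x_a$, and put
$$\bar P_a=I-P_a,\qquad e_a=\bar P_{a-1}x_a .$$
The group of unit lower triangular matrices acts by $Y_i\mapsto LY_i$. It is nilpotent and preserves $\rho$. One of its elements carries $(x_a)$ to $(e_a)$. By (F3), *it suffices to consider tests that depend only on $e_1,\dots,e_{p_1}$.*

**Proof of Proposition 3.** Almost surely $e_a=0$ for $a>N$, so these tests depend only on the first $N$ rows. Let those rows be standard Gaussian. Let the other $k$ rows be independent of them, with covariance $\Sigma'=H+\eta I$, where $H$ is the projection onto the $(k+p_2-1)$-dimensional space of $k\times p_2$ Hankel matrices. Every test under consideration has power at most $\alpha$ at this $\Sigma$.

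No nonzero rank-one matrix is orthogonal to all Hankel matrices, because a product of nonzero polynomials is nonzero. By compactness, there is $g>0$ with $x^\top Hx\ge g$ for all unit product vectors $x$. A separable $K$ has an eigenbasis of product vectors, so $\mathrm{tr}(K^{-1}H)\ge g\,\mathrm{tr}(K^{-1})$. For $G=K^{-1/2}\Sigma'K^{-1/2}$ we obtain
$$\mathrm{tr}\,G\le(1+\eta/g)\,\mathrm{tr}(K^{-1}H)\le(1+\eta/g)\sqrt{k+p_2-1}\,\|G\|_F .$$
Hence $\|G-I\|_F^2\ge kp_2-(1+\eta/g)^2(k+p_2-1)$ for every $K$. As $\eta\to0$, the right side tends to $(k-1)(p_2-1)$. Lemma 1(b) gives $\beta^*(\epsilon)\le\alpha$, and the constant test gives equality. ∎

**Proof of Proposition 2.** Fix $\tau\in(0,\infty)$. We construct a prior under which
$$\rho(\Sigma)^2\ge(1-o_P(1))\frac{2\tau p}{n(1-\theta)},\tag{3}$$
and against which no test considered above has limiting average power greater than $\Phi(\tau-z_{1-\alpha})$. The proposition follows by letting this $\tau$ decrease to the value in (2).

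*Step 1: the prior.* For $a\le p_1$, define
$$w_a=\frac{N^2}{(N-a)(N-a+1)},\qquad\sigma^2=\frac{2\tau(1-\theta)}{np},\qquad v_a=\sigma^2p_2w_a\sum_{b<a}w_b .$$
The weights are bounded, $\sum_{b\le a}w_b=Na/(N-a)$, and $\max_av_a=O(1/n)$.

For $b<a$, draw independent $p_2\times p_2$ matrices $B_{ab}$ with i.i.d. $N(0,\sigma^2w_aw_b)$ entries. Given these, generate the rows $y_a\in\mathbb R^{p_2}$ of each observation by
$$y_a=\sum_{b<a}B_{ab}\,y_b+\sqrt{1-v_a}\,z_a ,$$
with independent standard Gaussian $z_a$. Let $B$ be the corresponding $p\times p$ matrix, and let $F=B+B^\top$.

By (F2), $\|B\|_2=O_P(n^{-1/2})$. Therefore $\Sigma^{-1}=I-F+G$, with $\|G\|_2=O_P(1/n)$ and $\|G\|_F=o_P(\sqrt{p/n})$. The law of large numbers gives
$$\|F\|_F^2=(1+o_P(1))\,\sigma^2p_2^2\Big(\sum_aw_a\Big)^2=(1+o_P(1))\frac{2\tau p}{n(1-\theta)} .$$
Also by (F2), $\|\mathcal R(F)\|_2=O_P(\sigma p_1)=o_P(\|F\|_F)$. Since $\mathcal R(I)$ has rank one, the squared distance from $\mathcal R(I-F)$ to the rank-one matrices is at least $\|F\|_F^2-2\|\mathcal R(F)\|_2^2$. Lemma 1(c) now gives (3).

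*Step 2: truncation.* Let $\mathbb P_0$ be the law of the data at $\Sigma=I$, and let $\mathbb P_1$ be the mixture over the prior. Put
$$D_a=\sum_{b\le a}w_b(M_bM_b^\top-p_2I_n).$$
Integrating out the $B_{ab}$ shows that, under $\mathbb P_1$,
$$x_a\mid x_1,\dots,x_{a-1}\ \sim\ N\big(0,\ I+\sigma^2w_a\,I_{p_2}\otimes D_{a-1}\big).\tag{4}$$

Under $\mathbb P_0$, $D_a$ is a martingale. A direct calculation and (F1) give
$$\mathbb E_0\|D_a\|_F^2=n(n+1)p_2\sum_{b\le a}w_b^2,\qquad \mathrm{Var}_0\|D_a\|_F=O(n+p).\tag{5}$$
Apply Doob's inequality to $(\|D_a\|_F-\Lambda n\sqrt p/2)_+$. For a large constant $\Lambda$, it shows that $\mathcal G=\{\max_a\|D_a\|_F\le\Lambda n\sqrt p\}$ has $\mathbb P_0$-probability tending to one.

Let $\tilde D_a=D_a\mathbf 1(\max_{b\le a}\|D_b\|_F\le\Lambda n\sqrt p)$, and define $\tilde{\mathbb P}_1$ by using $\tilde D_{a-1}$ in (4). The perturbations satisfy
$$\|\sigma^2w_a\,I\otimes\tilde D_{a-1}\|_F^2=O(1/p_1)\tag{6}$$
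deterministically. By the chain rule, both Kullback–Leibler divergences between $\tilde{\mathbb P}_1$ and $\mathbb P_0$ are bounded, so these laws are mutually contiguous. In particular $\tilde{\mathbb P}_1(\mathcal G)\to1$. As $\mathbb P_1$ and $\tilde{\mathbb P}_1$ agree on $\mathcal G$, their total variation distance tends to zero.

*Step 3: the likelihood ratio.* If $\theta=0$, we reveal the whole sample, by redefining $e_a=x_a$ and $\bar P_a=I$. In either case, let $\mathcal F_a=\sigma(e_1,\dots,e_a)$ and $\hat D_a=\tilde{\mathbb E}_1[\tilde D_a\mid\mathcal F_a]$. The likelihood ratio of $\tilde{\mathbb P}_1$ to $\mathbb P_0$ on $\mathcal F_{p_1}$ is $\prod_aL_a$, where $L_a$ is the ratio of the conditional densities of $e_a$.

On the range of $\bar P_{a-1}$, $L_a$ is a mixture of the density ratios of $N(0,I+\Xi)$ to $N(0,I)$. The mixing law is the conditional law, given $\mathcal F_{a-1}$, of
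$$\Xi=\sigma^2w_a\,\bar P_{a-1}(I\otimes\tilde D_{a-1})\bar P_{a-1}.$$
The logarithm of each such ratio is a quadratic polynomial with subexponential norm $O(\|\Xi\|_F)$. By (6) and Jensen's inequality, $\mathbb E_0|L_a-1|^3=O(p_1^{-3/2})$.

The product of two such ratios has null expectation
$$\det(I-\Xi\Xi')^{-1/2}=1+\tfrac12\langle\Xi,\Xi'\rangle+O(p_1^{-2}).$$
Averaging over independent $\Xi$ and $\Xi'$ gives
$$\mathbb E_0[(L_a-1)^2\mid\mathcal F_{a-1}]=\tfrac12\sigma^4w_a^2\,\|\bar P_{a-1}(I\otimes\hat D_{a-1})\bar P_{a-1}\|_F^2+O(p_1^{-2}).\tag{7}$$
We claim that, under $\mathbb P_0$ and uniformly in $a\le p_1$,
$$\|\bar P_a(I\otimes\hat D_a)\bar P_a\|_F^2=N^2\{a(1-a/N)+o_P(p_1)\}.\tag{8}$$

The left side of (8) is deterministically $O(N^2p_1)$, so its errors may be summed. The sum of (7) over $a$ is then
$$\frac{\sigma^4N^4}2\int_0^{\theta_n}\frac{u\,du}{(1-u)^3}+o_P(1)=\frac{\sigma^4n^2p^2}{4(1-\theta_n)^2}+o_P(1)=\tau^2+o_P(1).$$
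The martingale central limit theorem [11, Corollary 3.1] and a Taylor expansion give $\sum_a\log L_a\Rightarrow N(-\tau^2/2,\tau^2)$ under $\mathbb P_0$. By the Neyman–Pearson lemma and Le Cam's third lemma, the best limiting power is $\Phi(\tau-z_{1-\alpha})$.

It remains to prove (8). If $\theta=0$, then $\hat D_a=\tilde D_a$ and $w_a\to1$ uniformly, so (8) follows from (5). Assume from now on that $\theta>0$, and write $u=a/N$.

*Step 4: the conditional mean.* Under $\mathbb P_0$, Bartlett's decomposition gives $e_b=\chi_bf_b$. Here $(f_b)$ is a uniform orthonormal frame, independent of the independent variables $\chi_b^2\sim\chi^2_{N-b+1}$. Given $\mathcal F_a$, we have $x_b=e_b+P_{b-1}g_b$ for $b\le a$, with independent standard Gaussian $g_b$.

Let $A$ be any $\mathcal F_a$-measurable symmetric matrix with $\|A\|_F\le1$. The conditional Poincaré inequality gives
$$\mathbb E_0\mathrm{Var}_0(\langle A,D_a\rangle\mid\mathcal F_a)\lesssim p_2\,\mathbb E_0\|[x_1,\dots,x_a]\|_2^2=O(p_2N)=O(p).$$
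Put $\check D_a=\mathbb E_0[\tilde D_a\mid\mathcal F_a]$. Since $\mathbb E_0\|\tilde D_a-D_a\|_F=o(n\sqrt p)$, the bounded variable $\langle A,\tilde D_a-\check D_a\rangle/(n\sqrt p)$ tends to zero in $\mathbb P_0$-probability. By contiguity, its $\tilde{\mathbb P}_1$-expectation tends to zero.

Choose $A$ to be the unit matrix in the direction of $\hat D_a-\check D_a$. That expectation is then $\tilde{\mathbb E}_1\|\hat D_a-\check D_a\|_F/(n\sqrt p)$. Contiguity in the other direction yields, under $\mathbb P_0$,
$$\|\hat D_a-\mathbb E_0[D_a\mid\mathcal F_a]\|_F=o_P(n\sqrt p).$$

Write $\mathrm{Tr}$ for the sum of the $p_2$ diagonal $n\times n$ blocks of an $N\times N$ matrix, and put $H_a=\mathrm{Tr}\,P_a-(a/n)I$. The weights were chosen so that, for every $b\le a$,
$$w_b(N-b+1)+\sum_{b<b'\le a}w_{b'}=\frac{N}{1-u}.$$
Since $\mathbb E_0[x_bx_b^\top\mid\mathcal F_a]=e_be_b^\top+P_{b-1}$, it follows that
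$$\mathbb E_0[D_a\mid\mathcal F_a]=\frac N{1-u}H_a+\sum_{b\le a}w_b\{\chi_b^2-(N-b+1)\}\,\mathrm{Tr}(f_bf_b^\top).$$
The last sum has expected squared Frobenius norm $O(p_1N)=o(n^2p)$. Thus (8) reduces to
$$\|\bar P_a(I\otimes H_a)\bar P_a\|_F^2=N\{u(1-u)^3+o_P(1)\}.\tag{9}$$

*Step 5: proof of (9).* The matrix $P_a-uI$ is isotropic in the space of traceless symmetric matrices. Its variance in each unit direction is $2Nu(1-u)/\{(N-1)(N+2)\}$. Consequently
$$\mathbb E_0\|H_a\|_F^2=n\{u(1-u)+o(1)\},\qquad \mathbb E_0\|\bar P_a(I\otimes A)\bar P_a\|_F^2=\{(1-u)^2+O(1/N)\}\,p_2\|A\|_F^2$$
for each fixed traceless symmetric $A$.

The matrix $H_a$ is a $\sqrt{p_2}$-Lipschitz function of $P_a$. By (F1), $\|H_a\|_F^2=n\{u(1-u)+o_P(1)\}$. By (F1) and a net of the unit sphere in $\mathbb R^n$, there is a constant $b_0$ such that $\|H_a\|_2\le b_0$ with probability tending to one.

For fixed $\eta>0$, the traceless symmetric matrices with $\|A\|_2\le b_0$ have an operator-norm $\eta$-net of size $e^{O(n^2)}$. For each such $A$, the function $\|\bar P_a(I\otimes A)\bar P_a\|_F$ is $2b_0$-Lipschitz in $P_a$. It deviates from its mean by more than $\eta\sqrt N$ with probability at most $2e^{-c\eta^2N^2}$. Since $N/n\to\infty$, a union bound gives
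$$\|\bar P_a(I\otimes A)\bar P_a\|_F=(1-u)\sqrt{p_2}\,\|A\|_F+o_P(\sqrt N)$$
simultaneously for all these $A$. Taking $A=H_a$ proves (9). ∎

### A.3 Ancillary Results for the Upper Bound

Let $Z_i$ be independent standard $p_1\times p_2$ matrices. Let $\xi_k$ be the average of $\mathrm{vec}(Z_i)\mathrm{vec}(Z_i)^\top-I$ over fold $k$. For symmetric $M$, put
$$Q_{kl}(M)=\mathrm{tr}(M\xi_kM\xi_l).$$
On the space of symmetric matrices, $\xi_k$ has covariance $2/\ell$ times the identity. Hence $\mathbb E\{\mathrm{tr}(M\xi_kM'\xi_l)\}^2\le4\ell^{-2}\|M\|_F^2\|M'\|_F^2$. For $M,M'$ independent of folds $k$ and $l$, this gives
$$Q_{kl}(M)-Q_{kl}(M')=O_P\big(n^{-1}\|M-M'\|_F(\|M\|_F+\|M'\|_F)\big).\tag{10}$$

**Lemma A.1.** Let $\mathcal P\in\{\Pi,\Pi_1\}$, let $G=AA^\top$ be deterministic with $\|\mathcal PG\|_2=O(1)$, and put $F=G-\mathcal PG$ and $S_k=A(I+\xi_k)A^\top$. Then
$$\langle S_k-\mathcal PS_k,S_l\rangle=\|F\|_F^2+Q_{kl}(A^\top A)+o_P(p/n+\|F\|_F^2),$$
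and $Q_{kl}(A^\top A)=O_P\{(p+\|F\|_F^2)/n\}$.

*Proof.* With $E_k=S_k-G$, the left side equals
$$\|F\|_F^2+Q_{kl}(A^\top A)+\langle F,E_k+E_l\rangle-\langle\mathcal PE_k,\mathcal PE_l\rangle .$$
The bound on $Q_{kl}$ follows from (10). The linear term is centered, with standard deviation
$$O(n^{-1/2}\|G\|_2\|F\|_F)=O\{n^{-1/2}(\|F\|_F+\|F\|_F^2)\}=o(p/n+\|F\|_F^2).$$

The second moment of $\langle\Pi_1E_k,\Pi_1E_l\rangle$ is the squared Hilbert–Schmidt norm of the covariance operator of $\Pi_1E_k$. This operator is a compression of $2(\ell p_2)^{-1}\sum_{s,t}G_{[s,t]}\otimes G_{[s,t]}$, so its norm is at most $2\|G\|_F^2/(\ell p_2)$. Exchanging rows and columns bounds the term for $\Pi-\Pi_1$ in the same way. Since $p_2\to\infty$, both terms are negligible. ∎

Let $\Omega^0_{kl}=I$ if $\theta=0$. Otherwise, let $\Omega^0_{kl}$ be the matrix $\Omega_{kl}$ computed from the $Z_i$.

**Lemma A.2.** We have
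$$\frac{\ell(1-\vartheta)^3}{p\sqrt{J(J-1)}}\sum_{k<l}Q_{kl}(I\otimes\Omega^0_{kl})\Rightarrow N(0,1).$$

*Proof.* If $\theta>0$, replace $\Omega^0_{kl}$ by zero when its norm exceeds $\kappa$. By (F2), this event has vanishing probability.

Let $z_{is}$ be column $s$ of $Z_i$. For $i$ in fold $k$ and $j$ in fold $l>k$, put $g_{ijs}=z_{is}^\top\Omega^0_{kl}z_{js}$. Expand $Q_{kl}$ over the blocks of $\xi_k$. The $p_2$ diagonal blocks contribute terms that are independent and centered given $\Omega^0_{kl}$, with total variance $O(p_2p_1^2/n^2)=o(p^2/n^2)$. Hence
$$\sum_{k<l}Q_{kl}(I\otimes\Omega_{kl}^0)=2\ell^{-2}\Upsilon+o_P(p/n),\qquad \Upsilon=\sum_{i,j}\sum_{s<t}g_{ijs}g_{ijt},$$
where $(i,j)$ runs over the pairs just described.

We compute $\mathbb E\Upsilon^h$. Represent each summand by the rectangle $\{i,j\}\times\{s,t\}$. Changing the sign of any $z_{is}$ preserves the joint law and every $\Omega^0_{kl}$. A product of $h$ summands therefore has mean zero unless each cell is covered an even number of times. In all cases its mean is $O(p_1^h)$, by Hölder's inequality.

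An even covering uses at most $h$ observations and at most $h$ columns. There are $O(n^{h-1}p_2^h)$ even coverings with fewer than $h$ observations. If exactly $h$ are used, each lies in exactly two rectangles, and those two have the same columns. The rectangles then form cycles, with one pair of columns per cycle. Unless every cycle has length two, there are $O(n^hp_2^{h-1})$ choices.

Up to $o((np)^h)$, the moment is thus zero for odd $h$. For even $h$ it is $(h-1)!!\,\mathbb EV^{h/2}$, where $V=\sum_{i,j}\sum_{s<t}g_{ijs}^2g_{ijt}^2$.

Given $\Omega^0_{kl}$, the $g_{ijs}$ are i.i.d. in $s$, with second moment $\|\Omega^0_{kl}\|_F^2$. By (F2), $p^{-1}\sum_sg_{ijs}^2\to(1-\theta_J)^{-3}$, with convergence of all moments. So $V/(\ell p)^2\to J(J-1)(1-\theta_J)^{-6}/4$ in the same sense. The method of moments completes the proof. ∎

The next lemma shows that inconsistent row whitening inflates the signal by at least $(1-\vartheta)^{-2}$, whatever the form of the alternative. When a $p_1\times p_1$ matrix $R$ multiplies a $p\times p$ matrix, it stands for $I\otimes R$.

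**Lemma A.3.** Let $X_1,\dots,X_{n'}$ be i.i.d. centered Gaussian matrices with covariance $\Gamma=I+\Delta$, where $n'\asymp n$, $\Gamma_{(1)}=I$ and $\|\Delta\|_F=O(p_2)$. Put $N=n'p_2$ and $W=N^{-1}\sum_iX_iX_i^\top$. If $p_1/N\to y\in(0,1)$, then
$$\mathrm{tr}(W^{-1}\Delta W^{-1}\Delta)\ge(1-y)^{-2}\rho(\Gamma)^2-o_P(p_2^2).$$

*Proof. Step 1: removing rows.* Let $\Lambda=n^{1/4}$, and split $\Gamma=\Gamma^-+\Gamma^+$ with $\Gamma^+=(\Gamma-\Lambda I)_+$. Then $\mathrm{tr}\,\Gamma^+\le\|\Delta\|_F^2/\Lambda$. Hence $\Gamma^+_{(1)}$ has only $o(p_2)$ eigenvalues above $\Lambda^{-1/2}$.

Restrict the rows to the span of its other eigenvectors, with orthonormal basis $V$. By Lemma 1(b), $\rho^2$ decreases by $o(p_2^2)$. The left side of the lemma cannot increase, because $W^{-1}\succeq V(V^\top WV)^{-1}V^\top$ and $\mathrm{tr}(R\Delta R\Delta)$ is increasing in $R\succeq0$.

Keep the same notation for the restricted quantities. Now
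$$0\preceq\Gamma^-\preceq\Lambda I,\qquad\|\Gamma^--I\|_F=O(p_2),\qquad\Gamma^-_{(1)}=I-\Gamma^+_{(1)},\qquad\|\Gamma^+_{(1)}\|_2\le\Lambda^{-1/2}.$$
It suffices to prove the bound with $\|\Delta\|_F$ in place of $\rho(\Gamma)$.

*Step 2: removing $\Gamma^+$.* Fix $\lambda>0$. Constants below may depend on $\lambda$. Write $\mathcal X=[X_1,\dots,X_{n'}]$ and $R=(W+\lambda I)^{-1}$. We have $\|R\mathcal X\|_2^2\le N/\lambda$. Differentiation shows that
$$R,\quad RWR,\quad \mathcal X^\top R\mathcal X/N\quad\text{are }O(N^{-1/2})\text{-Lipschitz in }\mathcal X\text{ for the Frobenius norm.}\tag{11}$$

The function $f_\lambda(W)=\mathrm{tr}(R\Delta R\Delta)$ is a lower bound for the left side of the lemma. It is $O(\|\Delta\|_F^2N^{-1/2})$-Lipschitz in $\mathcal X$. Since $\|\Gamma\|_2=O(p_2)$, (F1) gives $\mathrm{Var}f_\lambda(W)=O(p_2^4/n)$. So it is enough to bound its mean.

The function $f_\lambda$ is decreasing and convex, a case of [1]. To check convexity, put $\tilde H=R^{1/2}HR^{1/2}$ and $\tilde\Delta=R^{1/2}\Delta R^{1/2}$. The second derivative in direction $H$ is
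$$2\,\mathrm{tr}(\tilde H\tilde\Delta\tilde H\tilde\Delta)+4\,\mathrm{tr}(\tilde H^2\tilde\Delta^2)\ge0 .$$
Write $X_i$ as a sum of independent Gaussian matrices with covariances $\Gamma^-$ and $\Gamma^+$. Let $W^-$ be computed from the first summands. For large $n$, Jensen's inequality gives
$$\mathbb Ef_{\lambda/2}(W)\ge\mathbb Ef_{\lambda/2}(W^-+\Gamma^+_{(1)})\ge\mathbb Ef_\lambda(W^-).$$
We may therefore let the $X_i$ have covariance $\Gamma^-$ from now on, keeping the same $\Delta$.

*Step 3: integration by parts.* Let $E$ be an independent copy of $X_1$. For a $p_2\times p_2$ matrix $B$ and $p_1\times p_1$ matrices $F,G$, define
$$\mathcal M(B)=\frac{\mathbb E_E[EBE^\top]}{p_2},\qquad \mathcal B(G)=\frac1{n'N}\sum_iX_i^\top GX_i,$$
$$\chi(F,G)=\frac1{N^2}\sum_i\mathbb E_E\,\mathrm{tr}(FX_iE^\top GX_iE^\top).$$
Let $F$ be a product of constant matrices and copies of $R$. Gaussian integration by parts in the factor $X_i^\top$ of $W$ gives
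$$\mathbb E\,\mathrm{tr}(FW)=\mathbb E\,\mathrm{tr}\{F\mathcal M(I)\}-\sum_{F=F_1RF_2}\mathbb E\Big[\mathrm{tr}\{F_1R\,\mathcal M(\mathcal B(RF_2))\}+\chi(F_1R,RF_2)\Big],\tag{12}$$
where the sum runs over the occurrences of $R$. We need four estimates, each uniform in the deterministic matrix $A$.

(i) Couple $\mathrm{vec}(X_i)=(\Gamma^-)^{1/2}\mathrm{vec}(Z_i)$, and mark quantities computed from the $Z_i$ by a superscript $0$. The expected squared distance between the two data matrices is $O(np_2^2)$. By (11), each matrix listed there is within $O(\sqrt{p_2})$ of its standard version, in $L^2$ and Frobenius norm.

Averaging $n'$ diagonal blocks contracts the Frobenius norm by $\sqrt{n'}$. By rotation invariance, $\mathbb E\mathcal B^0(R^0)=\pi I$, where
$$\pi=\mathbb E\,\mathrm{tr}(R^0W^0)/N=y+O(\lambda)+o(1).$$
The constant in $O(\lambda)$ depends only on $y$, by (F2). By (F1), each entry of $\mathcal B^0(R^0)$ has variance $O(1/(nN))$. Hence $\mathbb E\|\mathcal B(R)-\pi I\|_F^2=O(p_2/n)$.

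For symmetric $B$, the bound $\Gamma^-\preceq\Lambda I$ gives $\|\mathcal M(B)\|_2\le\Lambda\|B\|_*/p_2\le\Lambda\|B\|_F/\sqrt{p_2}$. Since $\mathcal M(I)=\Gamma^-_{(1)}$, we conclude that
$$\mathbb E\|\mathcal M(I-\mathcal B(R))-(1-\pi)I\|_2=O(\Lambda n^{-1/2}+\Lambda^{-1/2})=o(1).$$

(ii) For unit vectors $u,v$, put $h_i=X_i^\top Rv$. Then
$$\chi(uv^\top R,R)=N^{-2}\sum_i\mathbb E_E\langle X_i^\top REh_i,\,E^\top u\rangle .$$
Here $\mathbb E_E\|E^\top u\|^2\le p_2$ and $\mathbb E_E\|X_i^\top REh_i\|^2\le\Lambda\|RX_i\|_F^2\|h_i\|^2$. By Cauchy–Schwarz, the expression is at most $\sqrt{\Lambda p}/(\lambda N)=o(1)$ in absolute value. A singular value decomposition gives $\chi(FR,R)=o(\|F\|_*)$ for every $F$, including functions of $\mathcal X$.

(iii) Since $\mathbb E[EE^\top]\preceq p_2I$, Cauchy–Schwarz also gives
$$|\chi(A^\top R,RAR)|\le p_2N^{-2}\|A^\top R\mathcal X\|_F\|RAR\mathcal X\|_F=O(\|A\|_F^2/n).$$

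(iv) We have $\|\mathcal M(B)-p_2^{-1}(\mathrm{tr}B)I\|_F\le\|\Gamma^--I\|_F\|B\|_F/p_2$ and $\|\mathcal B(RAR)\|_F=O(n^{-1/2}\|A\|_F)$. Therefore
$$\mathrm{tr}\{A^\top R\,\mathcal M(\mathcal B(RAR))\}=N^{-1}\mathrm{tr}(A^\top R)\,\mathrm{tr}(ARWR)+o(\|A\|_F^2).$$
By the coupling, rotation invariance and (F1), each trace on the right is a bounded nonnegative constant times $\mathrm{tr}A$, up to an $L^2$ error $O(\sqrt{p_2}\|A\|_F)$. Since $|\mathrm{tr}A|\le\sqrt{p_1}\|A\|_F$ and $\sqrt p/N\to0$, the expectation of the right side is at least $-o(\|A\|_F^2)$.

*Step 4: conclusion.* Use (12) and $R(W+\lambda I)=I$, first with $F=AA^\top R$ and then with $F=A^\top RAR$. Estimates (i)–(iv) give
$$(1+\lambda-\pi)\,\mathbb E\,\mathrm{tr}(A^\top RA)=(1+o(1))\|A\|_F^2,$$
$$(1+\lambda-\pi)\,\mathbb E\,\mathrm{tr}(A^\top RAR)\ge\mathbb E\,\mathrm{tr}(A^\top RA)-o(\|A\|_F^2).$$
Summing over the blocks $A=\Delta_{[s,t]}$ yields
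$$\mathbb Ef_\lambda(W)\ge\{(1+\lambda-\pi)^{-2}-o(1)\}\|\Delta\|_F^2 .$$
Let $n\to\infty$ and then $\lambda\to0$. ∎

### A.4 Proofs of Proposition 1 and Theorem 1

**Proof of Proposition 1.** By monotonicity, we may assume $\tau<\infty$. Condition on the pilot, and let $\Gamma$ be the covariance matrix of the $X_i$. Then $\rho(\Gamma)=\rho(\Sigma)$. We treat arbitrary deterministic sequences $\Gamma$, passing to subsequences when needed. This makes the conclusions uniform. Write $\mathrm{vec}(X_i)=\Gamma^{1/2}\mathrm{vec}(Z_i)$.

We use one elementary fact repeatedly. A quadratic form $v^\top(S_k)_{(j)}v$ in a fixed vector is an average of $\ell$ i.i.d. nonnegative Gaussian quadratic forms. Its standard deviation is therefore at most $\sqrt{2/\ell}$ times its mean.

*Case $\theta=0$.* Since $1/n\le\theta_n\to0$, we have $n^{-1/2}\ll\eta_2\le\eta_1\to0$ and $\eta_1\eta_2=o(n^{-1/2})$. If $\|\Gamma_{(j)}-I\|_2>2\eta_j$ for some $j$, apply the fact above to the corresponding eigenvector. The check then fails with probability tending to one.

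Assume instead that both norms are at most $2\eta_j$. Put $t=\mathrm{tr}\,\Gamma/p$, $K=\Gamma_{(2)}\otimes\Gamma_{(1)}/t$ and $F=\Gamma-\Pi\Gamma$. Then $\|K-I\|_2\to0$, and
$$\|K-\Pi\Gamma\|_F=t^{-1}\|\Gamma_{(2)}-tI\|_F\|\Gamma_{(1)}-tI\|_F=O(\eta_1\eta_2\sqrt p)=o(\sqrt{p/n}).\tag{13}$$
Hence $\rho(\Gamma)\le(1+o(1))\|F\|_F+o(\sqrt{p/n})$.

If $n\|F\|_F^2/p\to\infty$, Lemma A.1 gives $T^J\to\infty$ in probability. If $\|F\|_F^2=O(p/n)$, then $\|\Gamma-I\|_F=o(\sqrt p)$. Lemma A.1 and (10) then give
$$U_{kl}=\|F\|_F^2+Q_{kl}(I)+o_P(p/n).\tag{14}$$

Under $H_0$, Lemma 2 and (F2) show that the $j$th marginals of both $\Gamma$ and $S_1$ are within $o_P(\eta_j)$ of the identity. So the check passes with probability tending to one. Also $\Gamma=K$, so (13) gives $\|F\|_F^2=o_P(p/n)$. Both assertions of the proposition now follow from (14) and Lemma A.2.

*Case $\theta>0$.* Here $p/n\asymp p_2^2$. The statistic is unchanged by invertible transformations of the rows of the $X_i$, so we may assume $\Gamma_{(1)}=I$. Put $\Delta=\Gamma-I$, so that $\|\Delta\|_F\ge\rho(\Sigma)$.

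Suppose that $\|\Omega_{kl}\|_2>2\kappa$. Condition on the folds that determine $\Omega_{kl}$, and apply the fact above to its leading eigenvector. The check fails with conditional probability $1-O(1/n)$. We may therefore work on the events $\|\Omega_{kl}\|_2\le2\kappa$.

Fix $k<l$, and write $\Omega=\Omega_{kl}=W^{-1}$, $n'=(J-2)\ell$ and $N=n'p_2$. Given the other folds, Lemma A.1 applies with $\mathcal P=\Pi_1$ and $A=\Omega^{1/2}\Gamma^{1/2}$. In this case $\mathcal PG=I\otimes\Omega$ and $F=\Omega^{1/2}\Delta\Omega^{1/2}$.

First suppose that $n\|\Delta\|_F^2/p\to\infty$. By Cauchy–Schwarz,
$$\|F\|_F^2\ge\|\Delta\|_F^4/\mathrm{tr}(W\Delta W\Delta).$$
For a $p_1\times p_1$ matrix $B$, the variance formula for Gaussian quadratic forms gives
$$\mathbb E\|X_1^\top BX_1\|_F^2\le(\|\Gamma\|_F^2+2p_2^2)\|B\|_F^2 .$$
Since $\|\Gamma\|_F^2=p+\|\Delta\|_F^2$, it follows that for large $n$
$$\mathbb E\,\mathrm{tr}(WBWB^\top)\le\|B\|_F^2+\frac{\mathbb E\|X_1^\top BX_1\|_F^2}{n'p_2^2}\le(3+\|\Delta\|_F^2/p)\|B\|_F^2 .$$
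Sum over the blocks $B=\Delta_{[s,t]}$ and use Markov's inequality. This gives $\|F\|_F^{-2}=O_P(\|\Delta\|_F^{-2}+1/p)=o_P(n/p)$. By Lemma A.1, $T^J\to\infty$ in probability.

Next suppose that $\|\Delta\|_F^2=O(p/n)$. Let $\mathcal X$ and $\mathcal Z$ be the $p_1\times N$ data matrices that define $\Omega$ and $\Omega^0=\Omega^0_{kl}$. Then
$$\Omega-\Omega^0=N^{-1}\Omega\{(\mathcal Z-\mathcal X)\mathcal Z^\top+\mathcal X(\mathcal Z-\mathcal X)^\top\}\Omega^0 .$$
We have $\|\Omega\mathcal X\|_2^2=N\|\Omega\|_2$, the analogous identity for $\mathcal Z$, and $\mathbb E\|\mathcal X-\mathcal Z\|_F^2\le n'\|\Delta\|_F^2$. Hence $\|\Omega-\Omega^0\|_F=O_P(\sqrt{p_2})$.

Both $\|\Gamma^{1/2}-I\|_F$ and $\|(\Gamma^{1/2}-I)^2\|_F$ are at most $\|\Delta\|_F$. Therefore
$$\|A^\top A-I\otimes\Omega^0\|_F\le3\|\Omega\|_2\|\Delta\|_F+\sqrt{p_2}\,\|\Omega-\Omega^0\|_F=o_P(\sqrt p).$$
Lemma A.1 and (10) give
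$$U_{kl}=\mathrm{tr}(\Omega\Delta\Omega\Delta)+Q_{kl}(I\otimes\Omega^0_{kl})+o_P(p/n).\tag{15}$$
By Lemma A.3, the first term is at least $(1-\theta_J)^{-2}\epsilon_n^2-o_P(p/n)$. After standardization, these terms together contribute at least $\tau_J-o_P(1)$.

Under $H_0$, Lemma 2 gives $\Delta=(\Gamma_2-I)\otimes I$, with $\Gamma_2$ rescaled to have trace $p_2$ and $\|\Gamma_2-I\|_2^2=O_P(n^{-17/12})$. So the first term of (15) is $o_P(p/n)$. By (F2), the check passes with probability tending to one. Both assertions now follow from Lemma A.2. ∎

**Proof of Theorem 1.** Part (I) follows from Proposition 2 and from Proposition 1 with $J\to\infty$.

In (II), if $t<1-1/\theta$, Proposition 3 applies for large $n$. If $t>1-1/\theta$, retain only the first $p_1'=\lfloor(1-\eta)np_2\rfloor$ rows. By Lemma 1(b), their covariance matrix satisfies
$$\rho(\Sigma')^2\ge p\{t-1+(1-\eta)/\theta+o(1)\}.$$
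For small $\eta>0$, this is of order $p$. Apply (I) to these rows with $\tau=\infty$. ∎

### A.5 Proof of Theorem 2

By invariance, take $\Sigma=C=I+\Delta$, so that $\Pi\Delta=0$. Write the sample covariance matrix as $S=C^{1/2}S^0C^{1/2}$, where $S^0=ZZ^\top/n$ and $Z$ is a standard $p\times n$ matrix. Put
$$\gamma=p/n,\qquad\nu=(p_1^2+p_2^2)/n,\qquad E=S-I,\qquad Q=S^2-(1+\gamma)S .$$
Let $\mathcal T$ be the range of $\Pi$ on symmetric matrices. Then $\dim\mathcal T\sim n\nu/2$, and every $X\in\mathcal T$ satisfies $\|X\|_2\lesssim n^{-1/4}\|X\|_F$.

*Step 1: uniform bounds.* We claim that
$$\|\mathcal R(E)\|_2+\|\mathcal R(Q)\|_2=O_P(1),\qquad \mathrm{tr}(XSX'S)=\langle X,X'\rangle+\frac{\mathrm{tr}X\,\mathrm{tr}X'}n+o_P(1),\tag{16}$$
where the second statement is uniform over $X,X'\in\mathcal T$ of unit Frobenius norm.

The Wishart moment formulas give $\mathbb EE=\Delta$ and $\mathbb EQ=C\Delta+C^2/n$, both of bounded Frobenius norm. They also give
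$$\mathbb E\,\mathrm{tr}(XSX'S)=(1+1/n)\,\mathrm{tr}(XCX'C)+\mathrm{tr}X\,\mathrm{tr}X'/n ,$$
and $\mathrm{tr}(XCX'C)=\langle X,X'\rangle+O(n^{-1/4})$.

For large $b_0$, the convex set $\{\|Z\|_2\le b_0\sqrt n\}$ has probability at least $1-e^{-n}$. On it, $E$ and $Q$ are $O(n^{-1/2})$-Lipschitz in $Z$, and $\mathrm{tr}(XSX'S)$ is $O(n^{-3/4})$-Lipschitz. Extending these functions from the set, with the same Lipschitz constants, changes their means by exponentially small amounts. Each supremum in (16) is the norm of a bilinear form on spaces of dimension $O(n)$. Hence (F1) and $1/4$-nets of size $e^{O(n)}$ prove the claim.

*Step 2: two limits.* We next show that
$$\|\Pi E\|_F^2=\nu+o_P(1),\qquad\langle\Pi E,Q\rangle=\nu+o_P(1).\tag{17}$$
Differentiating the Wishart density shows that $\mathrm{Cov}(\mathrm{tr}(XS),g(S))$ is $2/n$ times the derivative of $\mathbb E_Cg(S)$ in the direction $CXC$. For general $C$,
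$$\mathbb E_CQ=(1+1/n)C^2+(\mathrm{tr}\,C/n-1-\gamma)C .$$
Thus, for a unit traceless $X\in\mathcal T$, both $\mathrm{Var}\langle X,E\rangle$ and $\mathrm{Cov}(\langle X,E\rangle,\langle X,Q\rangle)$ equal $(2+o(1))/n$, uniformly in $X$. The direction $I/\sqrt p$ contributes $O(1/n)$. Summing over an orthonormal basis of $\mathcal T$ gives the means in (17).

By (F1), applied in each basis direction, $\|\Pi E\|_F$ and $\|\Pi Q\|_F$ have bounded second moments. All their moments are bounded by Gaussian hypercontractivity. Another application of (F1) shows that both quantities in (17) have variance $O(1/n)$.

*Step 3: the MLE.* We have $\hat K^{-1}=e^{\hat X}$, where $\hat X$ minimizes $g(X)=\mathrm{tr}(e^XS)-\mathrm{tr}X$ over $\mathcal T$. On bounded Frobenius balls, $e^X-I-X$ has norm $O(n^{-1/4})$, and its rearrangement has rank at most four. By (16),
$$g(X)-g(0)=\langle X,\Pi E\rangle+\tfrac12\|X\|_F^2+o_P(1)$$
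uniformly on such balls. Since $g$ is convex along rays from zero, $\|\hat X+\Pi E\|_F=o_P(1)$.

Put $F=\hat K^{-1}-I$. Then $\|F+\Pi E\|_F=o_P(1)$, and $\mathcal R(F+\Pi E)$ has rank at most four. Using (16), (17), $\|S\|_2=O_P(1)$ and $\mathrm{tr}\,E=O_P(1)$, we obtain
$$\langle F,Q\rangle=-\nu+o_P(1),\qquad\mathrm{tr}(FSFS)=\nu+o_P(1).$$
Since $\mathrm{tr}\,\hat C=p$, we also have $\mathrm{tr}(FS)=p-\mathrm{tr}\,S$. Hence
$$\|\hat C\|_F^2=\mathrm{tr}\,S^2+2\,\mathrm{tr}(FS^2)+\mathrm{tr}(FSFS)=h(S)-\nu+o_P(1),$$
where $h(S)=\mathrm{tr}\,S^2-2(1+\gamma)(\mathrm{tr}\,S-p)$.

*Step 4: reduction to John's statistic.* The difference $h(S)-h(S^0)$ has mean $(1+1/n)\|\Delta\|_F^2$. Its gradient with respect to $S^0$ is $2(CS^0C-S^0)-2(1+\gamma)\Delta$, of Frobenius norm $O(1+\|S^0\|_2)$. By (F1), its variance is $O(1/n)$.

Let $V=p\|S^0\|_F^2/(\mathrm{tr}\,S^0)^2-1$ be John's sphericity statistic. Since $\mathrm{tr}\,S^0-p=O_P(1)$, a Taylor expansion gives $h(S^0)=p(1+V)+o_P(1)$. Therefore
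$$nT_3=nV+\frac np\|\Delta\|_F^2-\frac{p_1}{p_2}-\frac{p_2}{p_1}+o_P(1).$$
Ledoit and Wolf [15] proved that $nV-p\Rightarrow N(1,4)$ when $p/n$ has a positive finite limit. This completes the proof. ∎
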